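\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}
\title{Reconfiguring independent sets on circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that independent set reconfiguration under token sliding is solvable in polynomial time on circular-arc graphs, and that any two reconfigurable sets are joined by a sequence of polynomial length.

We also settle the variant in which tokens must stay at distance at least $d\ge3$. It is solvable in polynomial time on interval graphs, a case left open by Hoang, but it is PSPACE-complete on circular-arc graphs for every fixed $d\ge3$.
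\end{abstract}

\maketitle

\section{Introduction}

Fix a graph $G$ and a positive integer $k$, and view an independent set of size $k$ as a placement of $k$ tokens on $G$. A \emph{slide} takes one token along an edge so that the tokens again form an independent set. These sets and the slides are the vertices and edges of the \emph{reconfiguration graph} $R_k(G)$. Two sets in one component of $R_k(G)$ are \emph{reconfigurable}, and a series of slides leading from one to the other is a \emph{reconfiguration sequence}.

Deciding whether two given sets are reconfigurable is PSPACE-complete on planar graphs~\cite{HD}, bipartite graphs~\cite{LM} and split graphs~\cite{split}. It takes polynomial time on cographs~\cite{KMM}, claw-free graphs~\cite{BKW}, trees~\cite{trees} and block graphs~\cite{FP}. Bonamy and Bousquet~\cite{BB} found a polynomial time algorithm for interval graphs. Briański, Felsner, Hodor and Micek~\cite{BFHM} gave a second one, which yields sequences of length $\Oh(k\cdot n^2)$ on $n$-vertex interval graphs. Their key idea is that every component contains \emph{extreme sets}, in which the first $p$ tokens are as far left, and the others as far right, as they can ever be. These sets are reached by pushing neighboring tokens apart.

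The natural next class is that of circular-arc graphs. For dominating sets, Bousquet and Joffard~\cite{BJ} passed from the line to the circle by fixing one token and unrolling the rest of the graph. For independent sets, proper circular-arc graphs are covered by the claw-free case. To our knowledge, neither a polynomial time algorithm nor a polynomial bound on the length of sequences was known for the whole class.

The obstacle is that extreme sets on a circle need not be reachable. Take disjoint arcs $p_0,p_1,p_2,p_3$ in clockwise order, an arc covering $p_0,p_1,p_2$, and an arc covering $p_2,p_3,p_0$. From $\{p_1,p_3\}$, the first token can retreat to $p_0$, or the second can retreat to $p_2$. Yet $\{p_0,p_2\}$ is an isolated vertex of the reconfiguration graph.

\subsection{Our results}

\begin{theorem}\label{thm:main}
For every $n$-vertex circular-arc graph $G$ and every $k\ge1$, the components of $R_k(G)$ have diameter $\Oh(k^3\cdot n^6)$.

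Moreover, in time polynomial in $n$ one can decide whether two given independent sets are reconfigurable, find a reconfiguration sequence if they are, and count the components of $R_k(G)$.
\end{theorem}

We push tokens apart as in~\cite{BFHM} for as long as the circle can still be cut open somewhere. The outcome now depends on the order of the pushes. We show that the order matters only when few places to cut remain, and that only polynomially many such situations exist. They form a graph that we can search.

A \emph{distance-$d$ independent set} is a set of vertices at pairwise distance at least $d$, so $d=2$ gives the usual notion. In \textsf{Distance-$d$ Token Sliding} we ask whether one such set can be turned into another by slides that keep this property. Hoang~\cite[Table~1]{Hoang} lists its complexity on interval graphs as unknown for $d\ge3$. A direct adaptation of extreme sets answers this.

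\begin{theorem}\label{thm:interval}
\textsf{Distance-$d$ Token Sliding} is solvable in polynomial time on interval graphs, even if $d\ge2$ is part of the input. Every yes-instance with $k$ tokens has a sequence of length $\Oh(k^2\cdot n^2)$.
\end{theorem}

On the circle, in contrast, Theorem~\ref{thm:main} covers the only tractable value of $d$, unless $\mathrm{P}=\mathrm{PSPACE}$.

\begin{theorem}\label{thm:hard}
For every fixed $d\ge3$, \textsf{Distance-$d$ Token Sliding} is PSPACE-complete on circular-arc graphs.
\end{theorem}

We have not optimized the exponents in Theorem~\ref{thm:main}. For $k=2$, a linear bound holds in all graphs~\cite{NF}. For unrestricted $k$, the best lower bound we know is $\Omega(n^3)$, given by the interval graphs constructed in~\cite{BFHM}.

\begin{question}
Do the components of $R_k(G)$ have diameter $\Oh(n^3)$ for all circular-arc graphs $G$?
\end{question}

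\section{Preliminaries}

A \emph{circular-arc graph} is the intersection graph of closed arcs of a circle. A representation can be computed in linear time~\cite{McC}, and we identify vertices with their arcs. In Sections~\ref{sec:sites}--\ref{sec:interval} we assume that all endpoints are distinct and that no arc is the whole circle. We often unroll the circle clockwise onto the real line, where each arc has infinitely many \emph{copies}. For a set $P$ of arcs, $\alpha(P)$ is the largest number of pairwise disjoint arcs in $P$. Since $R_1(G)=G$, we assume $2\le k\le\alpha(V(G))$.

An arc of $G$ is \emph{minimal} if it contains no other arc of $G$. The copies of minimal arcs are ordered in the same way by their left and by their right endpoints. An independent set is \emph{lean} if all its arcs are minimal.

A \emph{corridor} is a union $D=u\cup v$ of two equal or intersecting arcs of $G$ that is not the whole circle. Suppose that one arc of a lean set is contained in $D$ and the others are disjoint from $D$. A \emph{hop via $D$} replaces that arc by any minimal arc contained in $D$. A hop takes at most three slides.

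Fix a minimal arc inside every arc. For an independent set $I$, let $I^\circ$ be the lean set obtained by shrinking each arc in this way, which takes at most $k$ slides. If $J$ arises from $I$ by a slide from $u$ to $v$, then $J^\circ$ arises from $I^\circ$ by a hop via $u\cup v$. So it suffices to study lean sets, and \emph{two lean sets are reconfigurable exactly when they are joined by hops}.

\section{Reduction: Sites and Ranges}\label{sec:sites}

We first dispose of an easy case. In it the minimal arcs induce a claw-free graph, so the decision part also follows from~\cite{BKW}.

\begin{lemma}\label{lem:cover}
Theorem~\ref{thm:main} holds if the minimal arcs cover the circle.
\end{lemma}
\begin{proof}
Let there be $L$ minimal arcs, and list their copies as $(m_i)_{i\in\Z}$ from left to right. Consecutive ones intersect. Let $f(i)$ be the least index such that $m_{f(i)}$ lies entirely to the right of $m_i$; the function $f$ is nondecreasing. Up to a shift of indices, a lean set is an integer sequence $x$ with $x_{j+k}=x_j+L$ and $f(x_{j-1})\le x_j$ for all $j$.

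A \emph{unit move} changes $x_j$ by $\pm1$ for all $j$ in one residue class modulo $k$, subject to these conditions. It is a slide. Every hop is a series of unit moves, since an interval containing $m_i$ and $m_{i'}$ contains all copies between them. We can lower $x_j$ exactly when $x_j>f(x_{j-1})$. Call $x$ \emph{jammed} if no coordinate can be lowered. A jammed sequence is determined by $x_0$, so all jammed sets can be listed.

Given $x$ and $y$, we can shift the indices of $y$ so that $x_0-2L<y_0\le x_0-L$. Then $0\le x_j-y_j<3L$ for all $j$.

Suppose that no sequence is jammed. While $x\ge y$ and $x\ne y$, we can lower some coordinate with $x_j>y_j$. This is clear if all coordinates exceed those of $y$. Otherwise choose $j$ with $x_j>y_j$ and $x_{j-1}=y_{j-1}$, and note that $x_j>y_j\ge f(x_{j-1})$. So any two lean sets are joined by at most $3kL$ slides.

Now suppose that $y$ is jammed. Unit moves preserve $x\ge y$, since the changed coordinate remains at least $f(x_{j-1})\ge f(y_{j-1})=y_j$. So greedy lowering takes any $x$ to a jammed sequence within $3kL$ slides. Two jammed sequences joined by unit moves bound each other from below, and so are equal. Thus every component contains exactly one jammed set, and the lemma follows.
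\end{proof}

From now on, the minimal arcs do not cover the circle. We reduce this case to the following game. There are $N$ \emph{sites}, the elements of $\Z_N$, and a family of cyclic intervals of sites, called \emph{ranges}. A \emph{configuration} is a placement of tokens on $k$ distinct sites. If a range contains exactly one token, a \emph{move} takes that token to any site of the range. Let $\M$ be the graph of configurations and moves. A range with more than $N-k+1$ sites can never be used, and we discard such ranges.

The components of the subgraph of $G$ induced by the minimal arcs are called \emph{clusters}. Each cluster is ordered from left to right, and its consecutive arcs intersect. We give each cluster $C$ an interval of $\alpha(C)$ sites, following the circular order of the clusters. Thus $N\le n$. The \emph{profile} of a lean set, or of a configuration, records the number of its tokens in each cluster. Lean sets and configurations have the same possible profiles.

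\begin{lemma}\label{lem:sites}
One can compute in polynomial time a family of ranges with the following property. Let $I,J$ be lean sets and let $X,Y$ be configurations with the same respective profiles. Then $I$ and $J$ are reconfigurable if and only if $X$ and $Y$ are joined in $\M$. Moreover, a path of $m$ moves can be converted in polynomial time into $\Oh((m+1)kn)$ slides.
\end{lemma}
\begin{proof}
The \emph{left packing} of a cluster $C$ is obtained by repeatedly taking the first arc to the right of those already taken. It has $\alpha(C)$ members, and for each initial part $P$ of $C$ its first $\alpha(P)$ members lie in $P$. The \emph{right packing} is symmetric.

The tokens of a cluster can be slid, one after another, to the first members of its left packing. So lean sets with the same profile are at most $2kn$ slides apart. We make the $i$-th and $(i+1)$-th sites of each cluster a range, for all $i$. These ranges preserve profiles and join any two configurations with the same profile.

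For each corridor $D$ we add at most one more range $R(D)$, so that:
\begin{itemize}
\item[(a)] for every hop via $D$ that changes the profile, some move in $R(D)$ has the same initial and final profiles;
\item[(b)] for every move in $R(D)$, its initial and final profiles belong to two lean sets that are at most three slides apart.
\end{itemize}
This will prove the lemma. Let $C_1,\dots,C_s$ be the consecutive copies of clusters that meet a fixed copy of $D$. If $s=1$, or if there is only one cluster, no range is needed. Otherwise $D$ contains $C_2,\dots,C_{s-1}$. As $D$ is shorter than the circle, only $C_1$ and $C_s$ can be copies of the same cluster.

\emph{Case 1: $C_1$ and $C_s$ come from different clusters.} The arcs of $C_1$ disjoint from $D$ form a proper initial part $P$, and those of $C_s$ form a proper final part $Q$. Let $R(D)$ consist of the sites of $C_1,\dots,C_s$, except the first $\alpha(P)$ sites of $C_1$ and the last $\alpha(Q)$ sites of $C_s$.

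In a hop via $D$, the resting tokens number at most $\alpha(P)$ in $C_1$, at most $\alpha(Q)$ in $C_s$, and none in between. So their profile can be realized outside $R(D)$. A cluster with an arc inside $D$ has a site in $R(D)$. For $C_1$ this holds because such an arc is disjoint from all of $P$, so that $\alpha(P)<\alpha(C_1)$; the case of $C_s$ is symmetric. This gives (a).

For (b), put the resting tokens of $C_1$ on the first members of its left packing, those of $C_s$ on the last members of its right packing, and the others anywhere in their clusters. They all avoid $D$. Every cluster with a site in $R(D)$ has an arc that meets $D$ and avoids the resting tokens. In $C_2,\dots,C_{s-1}$ any arc will do. In $C_1$ take the last arc, which misses the first $\alpha(C_1)-1\ge\alpha(P)$ members of the left packing; $C_s$ is symmetric. A token can pass between any two of these arcs through the two arcs forming $D$.

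\emph{Case 2: $C_1$ and $C_s$ come from one cluster $C$.} Now $D$ contains all other clusters. Let $P$ be the set of arcs of $C$ disjoint from $D$. If $\alpha(P)<k-1$, there is no hop via $D$ and we add no range. Otherwise let $R(D)$ consist of all sites outside $C$, together with the last site of $C$ if some arc of $C$ is contained in $D$. In that event $\alpha(C)\ge\alpha(P)+1\ge k$. So at least $k-1$ sites of $C$ lie outside $R(D)$ in any case.

Both in a hop via $D$ and in a move in $R(D)$, all $k-1$ resting tokens are in $C$. They fit into $P$, and they fit outside $R(D)$. A cluster has a site in $R(D)$ exactly when it has an arc inside $D$. This gives (a) and (b).
\end{proof}

\section{Upper bound: The Algorithm}\label{sec:alg}

In this section we solve the game on sites, for any family of ranges, and deduce Theorem~\ref{thm:main}. We unroll $\Z_N$ to $\Z$. Ranges become a family of integer intervals invariant under translation by $N$, and a configuration becomes an increasing sequence $(x_j)_{j\in\Z}$ with $x_{j+k}=x_j+N$. Token $j$ may move in a range $R$ when $x_j\in R\subseteq(x_{j-1},x_{j+1})$. All changes are made periodically, and sequences that differ by a shift of indices are identified.

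An interval $K$ of sites is \emph{linked} if every two consecutive sites of $K$ lie in a range contained in $K$. Ranges and single sites are linked, and so is the union of two intersecting linked intervals. A token that is alone in a linked interval can reach any site of it in fewer than $N$ moves.

Consider a sequence $A=(K_j)_{j\in\Z}$ of linked intervals $K_j=[\lambda_j,\rho_j]$, with $K_{j+k}=K_j+N$, in which both $(\lambda_j)$ and $(\rho_j)$ are strictly increasing. An index $j$ is a \emph{break} if $\rho_j<\lambda_{j+1}$; we count breaks modulo $k$. A \emph{cut} is a pair of consecutive sites contained in no $K_j$. There is a cut if and only if there is a break, and in that case we call $A$ a \emph{chain}. We regard each configuration as a chain of single sites, and we write $\rho(A)$ for the configuration $(\rho_j)$.

A \emph{step} of a chain $A$ is a pair $s=(j,R)$, where $R$ is a range with
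\[
R\cap K_j\ne\emptyset,\qquad R\not\subseteq K_j,\qquad R\subseteq(\lambda_{j-1},\rho_{j+1}).
\]
The sequence $A+s$ arises by replacing $K_j$ with $K_j\cup R$. Its endpoints are again strictly increasing. It has no new breaks, and it keeps all breaks of $A$ except possibly $j-1$ and $j$. Its cuts are the cuts of $A$ contained in no translate of $R$.

The step is \emph{allowed} if $A+s$ is a chain. It is \emph{inner} if $R$ contains no cut of $A$; inner steps are allowed. A chain is \emph{saturated} if it has no inner step, and \emph{maximal} if it has no allowed step. A chain obtained from $A$ by zero or more allowed steps is \emph{grown from} $A$. Steps \emph{persist}: after other steps have enlarged the intervals, $(j,R)$ is still a step, unless $R$ is already contained in the $j$-th interval.

The configurations $E_p$ in the next proof play the role of the extreme sets of~\cite{BFHM}.

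\begin{lemma}\label{lem:sweep}
Let $A$ be a chain.
\begin{itemize}
\item[(a)] Each interval of $A$ has fewer than $N$ sites. So at most $kN$ successive allowed steps can be applied to $A$.
\item[(b)] If $s$ is an allowed step, then $\rho(A)$ and $\rho(A+s)$ are joined by at most $(2k+1)N$ moves, which can be found in polynomial time.
\item[(c)] $A$ is grown from $\rho(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
Index $A$ so that $0$ is a break. For $0\le p\le k$, let $E_p(A)$ be the periodic extension of
\[
(\lambda_1,\dots,\lambda_p,\rho_{p+1},\dots,\rho_k).
\]
It is a configuration, because $\rho_k<\lambda_1+N$, and $E_0(A)=\rho(A)$. For $p\ge1$, token $p$ is the only token in $K_p$, both in $E_{p-1}(A)$ and in $E_p(A)$. This proves (a), and shows that these two configurations are fewer than $N$ moves apart.

For (b), let $s=(j,R)$ and choose the indices so that $0$ is a break of $A+s$, hence of $A$, and $1\le j\le k$. Then $E_j(A)$ and $E_j(A+s)$ differ only in token $j$, which is alone in $K_j\cup R$. Go from $E_0(A)$ to $E_j(A)$, then to $E_j(A+s)$, and back to $E_0(A+s)$.

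For (c), treat $j=1,\dots,k$ in turn, and extend $\{\rho_j\}$ leftwards to $K_j$ using ranges contained in $K_j$. These are steps, as the preceding interval starts to the left of $\lambda_j$ at that time. They keep the break at $0$.
\end{proof}

There may be exponentially many saturated chains. The next lemma shows that this can only be due to their breaks. Given a linked interval $K=[\lambda,\rho]$, consider the linked intervals $[\lambda',\rho']$ with $\lambda<\lambda'\le\rho<\rho'$. If there are any, let $K^+$ be the one with the least $\rho'$ and, subject to this, the least $\lambda'$.

\begin{lemma}\label{lem:rigid}
If $A$ is saturated and $j$ is not a break, then $K_{j+1}=K_j^+$.
\end{lemma}
\begin{proof}
The interval $K_{j+1}$ is one of the candidates, so $K_j^+=[\lambda',\rho']$ exists and $\rho'\le\rho_{j+1}$. Hence $K_j^+\subseteq K_j\cup K_{j+1}$, and this union contains no cut.

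If $\rho'<\rho_{j+1}$, take a range $R\subseteq K_j^+$ containing $\rho_j$ and $\rho_j+1$. Then $(j,R)$ is an inner step. So $\rho'=\rho_{j+1}$, and therefore $\lambda'\le\lambda_{j+1}$. If $\lambda'<\lambda_{j+1}$, take a range $R\subseteq K_j^+$ containing $\lambda_{j+1}-1$ and $\lambda_{j+1}$. Then $(j+1,R)$ is an inner step, since $\lambda'>\lambda_j$.
\end{proof}

Call a chain \emph{small} if it is saturated and has at most four breaks. By Lemma~\ref{lem:rigid}, a small chain is determined by its breaks and the intervals immediately following them. So there are $\Oh(k^3N^8)$ small chains, and we can list them in polynomial time.

We define a graph $\Gamma$ on the small chains. For every small chain $A$ and every allowed step $s$, apply inner steps to $A+s$, in any order, until the chain is saturated. The result is small, and we join it to $A$. Two maximal chains are \emph{equivalent} if they are equal, or if both are small and lie in one component of $\Gamma$.

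The next proof follows the pattern of Newman's lemma~\cite{Newman}, with $\Gamma$ recording the places where confluence fails.

\begin{lemma}\label{lem:confluence}
All maximal chains grown from one chain $A$ are equivalent.
\end{lemma}
\begin{proof}
We use downward induction on $\sum_{j=1}^k|K_j|$. There is nothing to prove if $A$ is maximal. Otherwise, for each allowed step $s$, the maximal chains grown from $A+s$ lie in one equivalence class $\Phi(s)$. We must show that $\Phi(s)=\Phi(s')$ for all allowed steps $s,s'$. Let $A+s+s'$ be the result of making both enlargements.

\emph{Case 1: $A+s+s'$ has a break.} By persistence, it is a chain grown from both $A+s$ and $A+s'$. So $\Phi(s)=\Phi(s')$.

\emph{Case 2: $A$ has an inner step $t$.} Then $A+s+t$ has the same cuts as $A+s$, and likewise for $s'$. Case 1 gives $\Phi(s)=\Phi(t)=\Phi(s')$.

\emph{Case 3: neither of the above holds.} Then $A$ is saturated, and two steps remove all its breaks. So $A$ is small. Follow the edge of $\Gamma$ defined by $A$ and $s$. As long as the current chain has an allowed step, follow the edge defined by such a step. We end at a small maximal chain grown from $A+s$, in the component of $A$ in $\Gamma$. The same is true for $s'$, so $\Phi(s)=\Phi(s')$.
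\end{proof}

For a configuration $X$, let $\Phi(X)$ be the class of the maximal chains grown from $X$.

\begin{lemma}\label{lem:bijection}
The map $\Phi$ induces a bijection between the components of $\M$ and the equivalence classes of maximal chains.
\end{lemma}
\begin{proof}
Suppose that $X'$ arises from $X$ by moving token $j$ in a range $R$. Then $(j,R)$ is an allowed step of both, and it produces the same chain. So $\Phi(X)=\Phi(X')$.

Conversely, let $B$ and $B'$ be equivalent maximal chains grown from $X$ and $Y$. By Lemma~\ref{lem:sweep}(b), $X$ is joined to $\rho(B)$ and $Y$ to $\rho(B')$. Applying the same lemma along a path in $\Gamma$ joins $\rho(B)$ to $\rho(B')$. Finally, every class is attained, by Lemma~\ref{lem:sweep}(c).
\end{proof}

\begin{lemma}\label{lem:diam}
Every component of $\M$ has diameter $\Oh(k^2N^5)$.
\end{lemma}
\begin{proof}
For a maximal chain $B=(K_j)$, let $U(B)$ be the set of configurations from which $B$ is grown. By Lemma~\ref{lem:sweep}, any two of them are $\Oh(k^2N^2)$ moves apart. As in the previous proof, each edge of $\M$ has both ends in some $U(B)$.

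Suppose that $B$ has no step at all, allowed or not. Let $X\in U(B)$, and let $X'$ arise by moving token $j$ in $R$. Then $R$ meets $K_j$ and lies in $(\lambda_{j-1},\rho_{j+1})$, so $R\subseteq K_j$. By persistence, the steps leading from $X$ to $B$ also lead from $X+(j,R)=X'+(j,R)$ to $B$. Hence $X'\in U(B)$. So $U(B)$ is a whole component, and the bound holds for it.

Every other maximal chain $B$ has a step $(j,R)$ that is not allowed, so it has no breaks except possibly $j-1$ and $j$. By Lemma~\ref{lem:rigid}, there are $\Oh(N^2)$ such chains with one break. If both indices are breaks, there are $\Oh(N^2)$ choices for $K_{j+1},\dots,K_{j+k-1}$. Moreover, $K_j$ is then an inclusion-maximal linked interval in $(\rho_{j-1},\lambda_{j+1})$, since otherwise $B$ would have an allowed step. Such intervals are pairwise disjoint, so there are at most $N$ choices for $K_j$.

Thus the edges of the remaining components are covered by $\Oh(N^3)$ sets $U(B)$. A shortest path has $\Oh(k^2N^2)$ edges within each of them.
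\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cover}, we may assume that the minimal arcs do not cover the circle. Lemmas~\ref{lem:sites} and~\ref{lem:diam} then give the bound on the diameter. Given $I$ and $J$, the algorithm is as follows.
\begin{enumerate}
\item Compute the ranges, and configurations $X,Y$ with the profiles of $I^\circ,J^\circ$.
\item List the small chains and build $\Gamma$.
\item Apply allowed steps to $X$ and to $Y$, in any order, until both chains are maximal.
\item Answer yes if and only if these two chains are equivalent.
\end{enumerate}
It runs in polynomial time and is correct by Lemmas~\ref{lem:sites} and~\ref{lem:bijection}. The proofs of these lemmas construct a reconfiguration sequence when the answer is yes.

To count components, we count classes of maximal chains. The classes of small ones are read off from $\Gamma$. Every other maximal chain has at least five breaks and forms a class by itself. A chain with at least five breaks is maximal exactly when it has no step, which is a condition on each triple $K_{j-1},K_j,K_{j+1}$. Normalize the indices by $0\le\lambda_1<\dots<\lambda_k<N$. Dynamic programming over $j$ now counts these chains; a state stores $K_1,K_2,K_{j-1},K_j$ and the number of breaks so far.
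\end{proof}

\section{Larger distances on interval graphs}\label{sec:interval}

On a line there is no need to keep a cut, so the outcome of growing a chain is unique.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Write $u\prec v$ if $u$ lies to the left of $v$ and their distance is at least $d$. This relation is monotone: if $u\prec v$, $u'$ ends no later than $u$, and $v'$ starts no earlier than $v$, then $u'\prec v'$. Indeed, the inner vertices of a $u'$--$v'$ path cover the gap between $u$ and $v$, so they give a $u$--$v$ path that is no longer. Hence the distance-$d$ independent sets are the sequences $x_1\prec\dots\prec x_k$. A slide does not change the index of a token.

For a vertex set $K_j$, let $\lambda_j$ be its member that ends first and $\rho_j$ its member that starts last. In this proof, a \emph{chain} is a sequence $K_1,\dots,K_k$ of nonempty sets, each inducing a connected subgraph, such that
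\[
\lambda_{j-1}\prec v\prec\rho_{j+1}\qquad\text{for all }v\in K_j.
\]
Conditions involving the indices $0$ and $k+1$ are omitted. A \emph{step} adds to some $K_j$ a neighbor $v$ of $K_j$ satisfying these conditions. By monotonicity, the result is a chain and the other steps persist. So exactly one maximal chain is grown from any given chain, and it is reached within $kn$ steps.

The sets $E_p=(\lambda_1,\dots,\lambda_p,\rho_{p+1},\dots,\rho_k)$ are distance-$d$ independent. We pass from $E_{p-1}$ to $E_p$ by sliding token $p$ along a path in $K_p$. A step at $j$ changes $E_j$ only in token $j$, within the enlarged $K_j$. As in Lemma~\ref{lem:sweep}(b), the sets $E_0$ before and after a step are therefore at most $(2k+1)n$ slides apart.

So each set, viewed as a chain of single vertices, is $\Oh(k^2n^2)$ slides from the set $E_0$ of its maximal chain. Two sets that differ by a slide grow in one step to the same chain, and so have the same maximal chain. Hence two sets are joined by slides if and only if their maximal chains are equal.
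\end{proof}

\section{Hardness result for larger distances}

Lemma~\ref{lem:rigid} relies on neighboring tokens using the same ranges. For $d\ge3$, tokens can obstruct each other from afar while each stays on a track of its own. We use this to prove Theorem~\ref{thm:hard}.

Membership in PSPACE follows from Savitch's theorem. Like the hardness proof in~\cite{BFHM}, our reduction starts from a problem of Wrochna. For a digraph $H$, possibly with loops, an \emph{$H$-word} is the vertex sequence of a walk in $H$.

\begin{theorem}[Wrochna~\cite{Wrochna}]\label{thm:wrochna}
For some fixed digraph $H$, it is PSPACE-complete to decide whether two $H$-words of equal length are joined by a series of single-letter changes through $H$-words.
\end{theorem}

Let the given words have length $m\ge2$, and put $\ell=2m-1$. Take $q$ large enough, and label the vertices of $H$ by distinct elements of $\Sigma=\{-q,\dots,q\}$. Label the edges likewise, so that edges with the same tail have consecutive labels. Listing vertices and edges alternately encodes an $H$-word as some $u\in\Sigma^\ell$. We call such encodings \emph{valid}. They are exactly the words with
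\[
\lo_i(u_i)\le u_{i+1}\le\hi_i(u_i)\qquad\text{for all }1\le i<\ell.
\]
Here $[\lo_i(z),\hi_i(z)]$ consists of the labels of the edges leaving vertex $z$ if $i$ is odd, and of the label of the head of edge $z$ if $i$ is even. If there is no such label, we set $\lo_i(z)=q$ and $\hi_i(z)=-q$.

Two $H$-words agree outside letter $p$ exactly when their encodings agree outside $F_p=\{2p-2,2p-1,2p\}$. We call a passage between two such valid words a \emph{$p$-change}.

\medskip\noindent\textbf{The tracks.}
There are $k=4\ell-1$ \emph{tracks}, numbered $1,\dots,k$ and named, in this order,
\[
a_1,b_1,c_1,e_1,\quad a_2,b_2,c_2,e_2,\quad\dots,\quad a_\ell,b_\ell,c_\ell.
\]
Each holds one token, which has the name of its track. Token $b_i$ will store the letter $u_i$, tokens $a_i$ and $c_i$ will keep it from changing, and $e_i$ will compare it with $u_{i+1}$.

The \emph{sites} of each track are the pairs $(t,v)$ with \emph{row} $t\in\{0,\dots,7m\}$ and \emph{value} $v\in\Sigma$, ordered lexicographically. \emph{Pass $t$} will lead from row $t$ to row $t+1$, for $0\le t<7m$. It is a \emph{test pass} if $t\equiv1$ or $4\pmod7$. Pass $7p-1$ is the \emph{$p$-th free pass}.

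In each row, some pairs of consecutive tracks are \emph{tied}. The pairs $(a_i,b_i)$ and $(b_i,c_i)$ are always tied. In row $s+1$, for $s$ a test pass, we also tie $(e_i,a_{i+1})$. In every other row we tie $(c_i,e_i)$ instead.

For $j<k$, a site $(t,v)$ of track $j$ is \emph{compatible} with a site $(t',v')$ of track $j+1$ in three cases: $t<t'$; $t=t'$ and the tracks are not tied in row $t$; or $t=t'$ and $v\le v'$. A site $(t,v)$ of track $k$ is compatible with a site $(t',v')$ of track $1$ if $t\le t'+1$. Compatibility is preserved when the first site decreases or the second increases. A \emph{state} puts one token on each track so that cyclically consecutive tokens are compatible.

A \emph{range of pass $t$} is an interval of sites from row $t$ to row $t+1$. The \emph{nested ranges} are
\[
W_t(v)=[(t,v),(t+1,-v)],\qquad v\in\Sigma,
\]
so that $W_t(w)\subseteq W_t(v)$ exactly when $w\ge v$. The tracks carry the following ranges.
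\begin{itemize}
\item Tracks $a_i,b_i,c_i$ carry the nested ranges in every pass, except that in the $p$-th free pass, for $i\in F_p$, they carry all ranges of that pass.
\item For each test pass $s$, track $e_i$ carries the nested ranges in pass $s-1$. In pass $s$ it carries the ranges
\[
[(s,(-1)^sz),\,(s+1,g_{i,s}(z))],\qquad z\in\Sigma,
\]
where $g_{i,s}=\lo_i$ for odd $s$ and $g_{i,s}=-\hi_i$ for even $s$. In every other pass it carries all ranges.
\end{itemize}
The test passes $7p+1$ and $7p+4$ have different parity. So $u$ is valid if and only if both of them satisfy
\begin{equation}\label{eq:test}
g_{i,s}(u_i)\le(-1)^{s+1}u_{i+1}\qquad\text{for all }i<\ell.
\end{equation}

A token may \emph{move} within a range of its track that contains it, provided that the previous token is compatible with the left end of the range and the right end is compatible with the next token. Moves are reversible.

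The rows of the tokens in a state satisfy $t_1\le\dots\le t_k\le t_1+1$. Consequently, when token $j$ moves in pass $t$, tokens $1,\dots,j-1$ are in row $t$ and tokens $j+1,\dots,k$ are in row $t+1$. A state is \emph{flat} if all tokens are in one row $t$. Its \emph{word} $u$ is defined by letting $(-1)^tu_i$ be the value of $b_i$. Between two successive flat states of a sequence of moves, all moves belong to one pass.

For valid $u$, let $Y_t(u)$ put $a_i,b_i,c_i,e_i$ at $(t,(-1)^tu_i)$, except that $e_i$ has value $g_{i,s}(u_i)$ when $t=s+1$ for a test pass $s$. By~\eqref{eq:test}, this is a state.

\begin{claim}\label{cl:complete}
If valid words $u,u'$ differ by a $p$-change, then $Y_0(u)$ and $Y_0(u')$ are joined by moves.
\end{claim}
\begin{proof}
Take flat states in rows $t$ and $t+1$ such that, on each track, their two sites are the ends of a range of that track. Moving the tokens in the order $k,k-1,\dots,1$ turns the first state into the second. This applies to $Y_t(w)$ and $Y_{t+1}(w)$ for every $t$ and every valid $w$. It also applies to $Y_{7p-1}(u)$ and $Y_{7p}(u')$.
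\end{proof}

\begin{claim}\label{cl:wire}
Suppose that $a_i,b_i,c_i$ carry only the nested ranges in pass $t$. Consider a sequence of moves in pass $t$ that starts at a flat state with word $u$. Then $b_i$ stays in $W_t((-1)^tu_i)$, and every flat state on the way has $i$-th letter $u_i$.
\end{claim}
\begin{proof}
Put $v=(-1)^tu_i$. Whichever of the two rows we start in, $b_i$ starts at an end of $W_t(v)$. We show by induction that $a_i,b_i,c_i$ only use ranges $W_t(w)$ with $w\ge v$. As long as this holds, $b_i$ is in $W_t(v)$, and so is any of the three tokens that is outside its starting row.

If $c_i$ uses $W_t(w)$, then $b_i$ is in row $t$ with value at most $w$, so $w\ge v$. If $a_i$ uses it, then $b_i$ is in row $t+1$ with value at least $-w$, so again $w\ge v$. If $b_i$ uses it, then $a_i$ is in row $t$ with value at most $w$, and $c_i$ is in row $t+1$ with value at least $-w$. One of these two is outside its starting row, hence in $W_t(v)$, and so $w\ge v$.

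A flat state on the way, with word $u'$, thus has $(-1)^tu'_i\ge(-1)^tu_i$. Reversing the sequence gives the opposite inequality.
\end{proof}

\begin{claim}\label{cl:test}
Let $s$ be a test pass. If moves in passes $s-1$ and $s$ lead from a flat state in row $s-1$ with word $u$ to a flat state in row $s+1$, then~\eqref{eq:test} holds.
\end{claim}
\begin{proof}
By Claim~\ref{cl:wire}, all flat states on the way have word $u$. Fix $i<\ell$, and consider the first move of $e_i$ in pass $s$. Let $z$ be the parameter of the range it uses.

Every earlier move of $e_i$ used some $W_{s-1}(w)$. At that time $b_i$ and $c_i$ were in row $s-1$, so Claim~\ref{cl:wire} and the ties give $w\ge(-1)^{s-1}u_i$. Thus $e_i$ is now in row $s$ with value at most $(-1)^su_i$. It lies in the range it is using, so $(-1)^sz\le(-1)^su_i$.

On the other hand, $b_i$ and $c_i$ are now in row $s$. Claim~\ref{cl:wire} and the ties give $(-1)^su_i\le(-1)^sz$. Hence $z=u_i$.

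Finally, $a_{i+1}$ and $b_{i+1}$ are in row $s+1$, where $e_i$ is tied to $a_{i+1}$. So $g_{i,s}(u_i)$ is at most the value of $b_{i+1}$, which is at most $(-1)^{s+1}u_{i+1}$ by Claim~\ref{cl:wire}.
\end{proof}

\begin{claim}\label{cl:sound}
For valid $u,u'$, the states $Y_0(u)$ and $Y_0(u')$ are joined by moves if and only if $u$ and $u'$ are joined by changes.
\end{claim}
\begin{proof}
One direction is Claim~\ref{cl:complete}. For the other, follow the flat states of a sequence of moves. By Claim~\ref{cl:wire}, their word is altered only in free passes, and the $p$-th free pass alters only positions in $F_p$.

Between using one free pass and next using a different one, the sequence crosses, for some $p$, from row $7p$ to row $7p+6$ or in the opposite direction. The word is constant during this crossing. Apply Claim~\ref{cl:test} to the test passes $7p+1$ and $7p+4$, reversing the sequence if necessary. It shows that this word is valid.

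So $u$, the words at these crossings, and $u'$ form a list of valid words. Between two consecutive ones at most one free pass is used, so they differ by a change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It remains to realize the tracks by a circular-arc graph $G$. Number the sites of each track $1,\dots,h-1$ in increasing order. For a site $x$ of track $j$, let $\psi_j(x)$ be the number of sites of the next track with which $x$ is not compatible. These are the sites $1,\dots,\psi_j(x)$, and $\psi_j$ is nondecreasing. Put $\psi_j(0)=0$ and $\psi_j(h)=h$.

Choose $k(d-2)$ disjoint arcs of the circle, called \emph{scales}, and identify each with $[0,h]$ clockwise. Draw the tracks, in order, on every $(d-2)$-th scale. The graph $G$ has two kinds of vertices.
\begin{itemize}
\item A \emph{piece} is a site of a track, viewed as a one-point arc, or a range of a track, viewed as an arc of its scale.
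\item Between track $j$ and the next track there are $d-2$ gaps between scales, and each gap has a \emph{layer} of \emph{links}. For $x\in\{0,\dots,h\}$, link $x$ runs from point $x$ of the scale before the gap to point $x$ of the scale after it. In the last layer it ends at point $\psi_j(x)$ instead.
\end{itemize}
The graph has polynomial size.

A path between pieces on different tracks contains a link from every gap on one of the two sides of the circle. If it crosses at least $2(d-2)$ gaps, its length is at least $2d-3\ge d$. So two pieces on different tracks can be closer than $d$ only if their tracks are consecutive. In that case a shorter path must use exactly one link from each of the $d-2$ layers between them, in order.

For pieces $[x',x]$ on track $j$ and $[y,y']$ on the next track, links $x_1,\dots,x_{d-2}$ form such a path exactly when
\[
x\ge x_1\ge\dots\ge x_{d-2}\qquad\text{and}\qquad y\le\psi_j(x_{d-2}).
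\]
Hence the two pieces are at distance at least $d$ if and only if $x$ is compatible with $y$.

Suppose now that each track holds one token on a piece. No token can slide onto a link. Indeed, a link in the first layer after track $j$ meets link $h$ of that layer. The links $h$ of the $d-2$ layers form a path whose last arc contains the whole next track. So the link is within distance $d-1$ of the next token. Symmetrically, the links $0$ put each link of the last layer before track $j$ within distance $d-1$ of the previous token.

Thus the reachable distance-$d$ independent sets consist of one piece from each track, with the right end of each piece compatible with the left end of the next. Any choice of one site from each of these pieces is a state, and all such choices are joined by moves. Two sets that differ by a slide have a choice in common. Conversely, every state is a distance-$d$ independent set of one-point pieces, and a move takes two slides.

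Therefore $Y_0(u)$ and $Y_0(u')$ are joined by slides in $G$ if and only if they are joined by moves. Claim~\ref{cl:sound} and Theorem~\ref{thm:wrochna} complete the proof.
\end{proof}

\end{document}
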